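\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\spin}{\mathrm{Spin}}
\newcommand{\pin}{\mathrm{Pin}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\AR}{\mathrm{ar}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\title[Differentials in the Rothenberg--Steenrod spectral sequence]
{Differentials in the Rothenberg--Steenrod spectral sequence for the
mod $2$ cohomology of classifying spaces of spinor groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for a filtered complex whose spectral sequence is, from the $E_2$--term on, the Rothenberg--Steenrod spectral sequence for the mod $2$ cohomology of $B\spin(n)$. From it we compute the first nonzero differential for every $n\geq17$. It is $d_2$, except for $n=43,57,171,205,241,\dots$, where it is $d_3$. We also show that the last nonzero differential has length $2^{n/2+O(\log n)}$.
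\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq9$ and define $s$ by $2^{s-1}<n\leq2^s$. All chains, homology and cohomology have coefficients in $\F$. We regard $H^*(BO(n))$ as the ring of symmetric polynomials
\[
P=\F[w_1,\dots,w_n]\subset T=\F[t_1,\dots,t_n],
\]
and put $\m=(w_1,\dots,w_n)$ and $w_i=0$ for $i>n$. Let $\theta_0=w_2$, let
\[
\theta_j=\Sq^{2^{j-1}}\cdots\Sq^1w_2=\sum_{a\neq b}t_at_b^{2^j}\qquad(j\geq1),
\]
and let $I_j=(w_1,\theta_0,\dots,\theta_{j-1})$. For $n=8\ell+1,\dots,8\ell+8$, let $h-4\ell$ be $0,1,2,2,3,3,3,3$, respectively. A real spin representation $\Delta$ of $\spin(n)$ has dimension $2^h$.

\begin{theorem}[Quillen \cite{Q}]\label{quillen}
The sequence $w_1,\theta_0,\dots,\theta_{h-1}$ is regular, and
\[
H^*(B\spin(n))=P/I_h\otimes\F[z],\qquad z=w_{2^h}(\Delta).
\]
In particular, $\theta_h\in I_h$.
\end{theorem}

The same ring is the target of the Rothenberg--Steenrod spectral sequence $\{E_r,d_r\}$ of \cite{RS}. This is a spectral sequence of algebras with $E_2=\mathrm{Cotor}_{H^*(\spin(n))}(\F,\F)$, in which $d_r$ raises the filtration by $r$. Kameko and Mimura computed its $E_2$--term. To state their result, let $\alpha(i)$ be the sum of the binary digits of $i$ and put
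\begin{gather*}
E=\{i\mid 2\leq i\leq n,\ \alpha(i-1)\geq2\},\qquad D=\{i\in E\mid 2^s+1-i\in E\},\\
R=\F[w_i\mid i\in E]=P/(w_1,w_2,w_3,w_5,\dots,w_{2^{s-1}+1}),\\
v_s=\sum_{i\in D,\ i\text{ even}}w_iw_{2^s+1-i},\qquad
v_{s+k}=\sum_{i\in D}w_i^{2^k}w_{2^k(2^s-i)+1}\quad(k\geq1).
\end{gather*}
Let $\kappa\geq0$ be the least integer with $v_{s+\kappa}=0$, and let $h'=s+\kappa$. These descriptions of $v_j$ and $h'$ agree with the original ones by \cite[Propositions 5.1, 5.2]{KM} and the formula in the proof of the first of them.

\begin{theorem}[Kameko--Mimura \cite{KM}]\label{km}
The sequence $v_s,\dots,v_{h'-1}$ is regular in $R$, and
\[
E_2=R/(v_s,\dots,v_{h'-1})\otimes\F[z'],
\]
where $w_i$ is a permanent cycle of filtration $1$, and $z'$ has filtration $2^\kappa$ and total degree $2^{h'}$. We have $h'=h$ for $n\leq16$ and $h'<h$ for $n\geq17$. Hence the spectral sequence collapses at $E_2$ if and only if $n\leq16$.
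\end{theorem}

The last assertion comes from a comparison of Poincar\'e series, which does not say what the nonzero differentials are. As far as we know, none of them has been computed since. In this paper we extend Theorem \ref{km} from the $E_2$--term to the whole spectral sequence.

Let $\deg u=1$ and $\deg e=0$. Define $P$--linear operators $U$, $U'$ on $P[u]$ by
\begin{align*}
U(u^{2k+\varepsilon})&=u^\varepsilon\sum_at_a(u+t_a+w_1)^{2k},\\
U'(u^{2k+\varepsilon})&=\varepsilon\sum_{a<b}t_at_b(u+t_a+t_b)^{2k},
\end{align*}
where $k\geq0$ and $\varepsilon\in\{0,1\}$. The right-hand sides are symmetric in the $t_a$. Put
\[
M=P[u]\oplus P[u]e,\qquad \delta_0=w_1+U+U',\qquad
\delta(x+ye)=\delta_0x+Uy+(\delta_0y)e.
\]
The \emph{length} $|\mu|$ of a monomial $w^\mu$ is its number of factors. Let $F^pM$ be spanned by the $w^\mu u^ie^\varepsilon$ with $|\mu|+\lfloor i/2^s\rfloor\geq p$. Our main result is the following.

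\begin{theorem}\label{main}
The pair $(M,\delta)$ is a complex with $\delta F^pM\subset F^{p+1}M$. From the $E_2$--term on, its spectral sequence is isomorphic to the Rothenberg--Steenrod spectral sequence for $H^*(B\spin(n))$, as a spectral sequence of $P$--modules.
\end{theorem}

Direct substitution gives
\begin{equation}\label{trans}
\delta(1)=0,\qquad\delta(e)=w_1,\qquad\delta(u^{2^j})=\theta_j\quad(j\geq0).
\end{equation}
However, $M$ is not the Koszul complex on these elements. For instance, $\delta(u^6)\equiv\theta_1u^4+\theta_2u^2+\sum t_a^7$ modulo $w_1$.

Theorem \ref{main} allows us to find the first nonzero differential. For odd $N$, put
\[
Q_N=\sum_{a+a'=N}w_aw_{a'},\qquad C_N=\sum_{a+2a'=N}w_aw_{a'}^2,
\]
where $a,a'\in E$ and $a$ is odd. We call $n$ \emph{exceptional} if $(2^k+1)n=2^{s+k}+1$ for some $k\geq1$. The exceptional integers $n\geq17$ are $43,57,171,205,241,683,993,\dots$.

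\begin{theorem}\label{first}
Suppose that $n\geq17$.
\begin{itemize}
\item[(1)] If $n=2^{s-1}+1$, then $d_2z'=w_{n-1}Q_n+C_{2n-1}\neq0$.
\item[(2)] If $n\neq2^{s-1}+1$ and $n$ is not exceptional, then
\[
d_2z'=\sum_{i\in D}w_i^{2^\kappa}Q_{2^\kappa(2^s-i)+1}\neq0.
\]
\item[(3)] If $n$ is exceptional, then $d_2=0$ and
\[
d_3z'=\sum_{i\in D}w_i^{2^\kappa}C_{2^\kappa(2^s-i)+1}
+w_n^{2^{\kappa-1}}w_{n-1}\sum_{i\in D}w_i^{2^{\kappa-1}}Q_{2^{\kappa-1}(2^s-i)+1}\neq0.
\]
\end{itemize}
\end{theorem}

The last nonzero differential is far longer. Let $\rho(n)$ be the greatest $r$ with $d_r\neq0$.

\begin{theorem}\label{last}
For $n\geq17$ we have
\[
\frac{2^h}{n^2}<\rho(n)<2n^2\,2^h.
\]
In particular, $\log_2\rho(n)=n/2+O(\log n)$.
\end{theorem}

For $n=17$ we also write out every page, and find $\rho(17)=5$. For general $n$, Theorem \ref{main} determines all the differentials, but we do not obtain generators and relations for $E_\infty$ or the exact value of $\rho(n)$.

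Several of our tools come from earlier work. We use Brown's twisting cochains \cite{B}, Tate's adjunction of divided powers \cite{T}, and the comparison of filtered resolutions of Gugenheim and May \cite{GM}. Descent from the diagonal subgroup through invariants of the symmetric group goes back to Borel, and Kameko \cite{K} applied it to free loop spaces. The upper bound in Theorem \ref{last} combines Duflot's filtration \cite{D}, used as in Symonds \cite{S}, with the Frobenius argument of Hochster and Huneke for the Brian\c con--Skoda theorem \cite{HH}. For Artin--Rees bounds on resolutions in general, see \cite{AHS} and its references.

Section \ref{s2} contains the arithmetic needed for Theorem \ref{first}, and Section \ref{s3} the commutative algebra needed for Theorem \ref{last}. In Section \ref{s4} we construct a twisting element for $\pin(n)$. We prove Theorem \ref{main} in Section \ref{s5}, and Theorems \ref{first} and \ref{last} in Section \ref{s6}.

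\section{Integers $m$, $c$, $\kappa$}\label{s2}

In this section we find monomials which detect the differentials in Theorem \ref{first}. We assume that $n\geq18$ and $n\neq2^{s-1}+1$, so that $s\geq5$. Note that $\alpha(i-1)+\alpha(2^s-i)=s$ for $1\leq i\leq2^s$.

Let $m$ be the greatest element of $D$ and put $c=2^s-m$. By the formula for $v_{s+k}$, the integer $\kappa$ is the least one with $2^\kappa c\geq n$, and $\kappa\geq1$.

If $\alpha(2^s-n)\geq2$, then $m=n$. Otherwise $c=\max\{3,2^s-n+1\}$ and $\alpha(c)=2$, while $\alpha(m-1)$ and $\alpha(n-1)$ are at least $s-2\geq3$. Since $n$ is exceptional exactly when $n-1=2^k(2^s-n)$ for some $k$, we have the following alternative.
\begin{itemize}
\item If $n$ is not exceptional, neither $m-1$ nor $n-1$ has the form $2^lc$ with $l\geq0$.
\item If $n$ is exceptional, then $\alpha(2^s-n)=s/2$, so that $s\geq6$, $m=n$, $n-1=2^kc$ and $\kappa=k+1$. Moreover $(2^k+1)c=2^s-1$, so $2k$ divides $s$, and $c\geq7$ is odd.
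\end{itemize}

We call a monomial of $R$ \emph{reduced} if it is not divisible by any monomial occurring in any $v_j$. A polynomial in which a reduced monomial occurs is not in the ideal generated by the $v_j$.

\begin{lemma}\label{red}
Let $i\in D$, and let $a,a'\in E$ be distinct with $a+a'\neq2^s+1$. If none of $i,a,a'$ has the form $2^l(2^s-i)+1$ with $l\geq0$, then $w_i^Nw_aw_{a'}$ is reduced for every $N$.
\end{lemma}

\begin{proof}
Suppose that it is divisible by $w_x^{2^l}w_y$, where $y=2^l(2^s-x)+1$. If $l\geq1$, then $x=i$, and $y$ has the excluded form. If $l=0$, then $x+y=2^s+1$. So one of $x,y$ is $i$, and the other has the excluded form.
\end{proof}

\begin{proposition}\label{gen}
If $n$ is not exceptional, there are $a,a'\in E$ such that $a+a'=2^\kappa c+1$ and $w_m^{2^\kappa}w_aw_{a'}$ is reduced.
\end{proposition}

\begin{proof}
Put $A=2^{\kappa-1}c$. Then $n/2\leq A\leq n-2$, and so $A\geq9$. Let $\nu=2$ if $A-2$ or $A+1$ is a power of $2$, and let $\nu=1$ otherwise. Put $a=A-\nu$ and $a'=A+1+\nu$. Then neither $a-1$ nor $a'-1$ is a power of $2$.

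We check that $a'\leq n$. If not, then $\nu=2$ and $A=n-2$. As $n-1$ is not a power of $2$, this forces $n=2^{s-1}+4$. But then $c=2^{s-1}-4$, $\kappa=1$ and $A=c\neq n-2$. Hence $a,a'\in E$.

Since $A/2<a-1<A<a'-1<2A$, neither $a-1$ nor $a'-1$ has the form $2^lc$. Since $\alpha(c)\geq2$, we have $a+a'\neq2^s+1$. So Lemma \ref{red} applies with $i=m$.
\end{proof}

\begin{proposition}\label{exc}
Suppose that $n$ is exceptional, and put $i=n-2$ and $a=2^{\kappa+1}+3$. Then $i\in D$, $a\in E$, $a<i$ and $a+2i=2^\kappa(2^s-i)+1$. The monomial $w_i^{2^\kappa+2}w_a$ is reduced.
\end{proposition}

\begin{proof}
We have $2^s-i=c+2$ and $2\leq\alpha(c+2)\leq s/2+1\leq s-2$, so $i\in D$. From $k\leq s/2$, $s\geq6$ and $n>2^{s+1}/3$ we get $a\leq2^{s-1}+3<i$. Clearly $\alpha(a-1)=2$, and the equation follows from $n-1=2^kc$.

By Lemma \ref{red} with $a'=i$, it remains to show that the odd number $c+2$ is the odd part of neither $a-1$ nor $i-1$. The odd part of $a-1$ is $2^{k+1}+1$. Equality would give $2^s-1=(2^k+1)(2^{k+1}-1)$, that is, $2^s=2^{2k+1}+2^k$, which is impossible. Next, $i-1=2(2^{k-1}c-1)$. Its odd part is less than $c$ if $k=1$, and is at least $2c-1>c+2$ if $k\geq2$.
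\end{proof}

\section{Artin--Rees numbers}\label{s3}

For a finitely generated graded $P$--module $L$, let $\AR(L)$ be the least $a\geq0$ such that
\[
\Tor_i^P(P/\m^{p+a},L)\to\Tor_i^P(P/\m^p,L)
\]
is zero for all $p\geq0$ and $i\geq1$. It is finite, by the Artin--Rees lemma applied to the images of the maps in a finite free resolution of $L$. Its value on a direct sum is the maximum of its values on the summands. By the long exact sequence of $\Tor$, it is subadditive in short exact sequences.

\begin{lemma}\label{frob}
If $S$ is a graded polynomial ring over $\F$ which is a finite $P$--algebra, then $\AR(S)\leq n$.
\end{lemma}

\begin{proof}
Choose a power $q$ of $2$ with $q\geq\AR(S)$. For an ideal $\mathfrak a$ of $P$, let $\mathfrak a^{[q]}$ be generated by the $q$-th powers of its elements. The $q$-th power map is faithfully flat on $P$ and on $S$. So base change along this map of $S$ turns $\Tor_i^P(P/\mathfrak a,S)$ into $\Tor_i^P(P/\mathfrak a^{[q]},S)$, naturally in $\mathfrak a$.

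It therefore suffices to show that the inclusion $(\m^{p+n})^{[q]}\subset(\m^p)^{[q]}$ induces zero on these groups for $i\geq1$. As $\m$ has $n$ generators, this inclusion factors as
\[
(\m^{p+n})^{[q]}\subset\m^{q(p+n)}\subset\m^{q(p+n-1)}\subset(\m^p)^{[q]}.
\]
The middle inclusion induces zero by the choice of $q$.
\end{proof}

We use the following theorem of Duflot \cite{D}; see also \cite{S}.

\begin{theorem}[Duflot]
Let an elementary abelian $2$--group $V_0$ act smoothly on a closed manifold $\mathbb P$. Then $H^*_{V_0}(\mathbb P)$ has a filtration by ideals whose $i$-th quotient is a direct sum of shifts of the modules $H^*_{V_0}(Z)$. Here $Z$ runs over the $V_0$--orbits of components of the set of points whose isotropy group has rank $i$. If $W$ is the isotropy group of $Z$, then $H^*_{V_0}(Z)\cong H^*(BW)\otimes H^*(Z/V_0)$.
\end{theorem}

\begin{proposition}\label{arq}
We have $\AR(P/I_h)\leq3n2^h$.
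\end{proposition}

\begin{proof}
Let $\mathbb P$ be the projective space of $\Delta$, and let $V_0$ be the diagonal subgroup of $SO(n)$. By Theorem \ref{quillen} and the Gysin sequence of $\Delta$, we have $H^*_{SO(n)}(\mathbb P)=P/I_h$. By the Leray--Hirsch theorem for the fibre $SO(n)/V_0$, the $P$--module $H^*_{V_0}(\mathbb P)$ is a direct sum of shifts of $P/I_h$. So it suffices to bound $\AR(H^*_{V_0}(\mathbb P))$.

Let $\tilde V_0$ be the preimage of $V_0$ in $\spin(n)$. Its centre has order at most $4$. A noncentral element $x$ is conjugate to $-x$, so it has trace zero on $\Delta$. If $W\subset V_0$ has rank $i$, each component of $\mathbb P^W$ is the projective space of a subspace of $\Delta$ on which the preimage of $W$ acts by a character. By the character formula, this subspace has dimension at most $4\cdot2^h/2^{i+1}$. Thus $\dim Z+1\leq\min\{2^h,2^{h+1-i}\}$.

Refine Duflot's filtration by the degree in $H^*(Z/V_0)$. We obtain a filtration with at most $2^h+\sum_{i\geq1}2^{h+1-i}=3\cdot2^h$ quotients. Each is a direct sum of shifts of polynomial rings $H^*(BW)$, on which $P$ acts by restriction. Lemma \ref{frob} and subadditivity give the bound.
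\end{proof}

\begin{lemma}\label{arc}
Let $(K,\delta)$ be a differential graded $P$--module with a finite basis, ordered so that $\delta$ is strictly triangular. Suppose that $H(K)$ has projective dimension $g$, and put $N=g\cdot\AR(H(K))$. Then $\m^{p+N}K\cap\delta K\subset\delta(\m^pK)$ for all $p\geq0$.
\end{lemma}

\begin{proof}
The K\"unneth spectral sequence gives $H(K/\m^pK)$ a filtration $G_0\subset\dots\subset G_g$, natural in $p$. Here $G_0$ is the image of $H(K)$, and $G_i/G_{i-1}$ is a subquotient of $\Tor_i^P(P/\m^p,H(K))$. Lowering $p$ by $\AR(H(K))$ maps $G_i$ into $G_{i-1}$ for $i\geq1$. Hence the image of $H(K/\m^{p+N}K)$ in $H(K/\m^pK)$ lies in $G_0$. So if $\delta y\in\m^{p+N}K$, then $y$ is congruent to a cycle modulo $\m^pK$, and $\delta y\in\delta(\m^pK)$.
\end{proof}

\section{Twisting elements}\label{s4}

Let $\cA$ be a nonnegatively graded differential algebra whose differential lowers degree, and let $S$ be $P$ or $T$. We write $S\hot\cA$ for the graded algebra whose part of degree $k$ is $\prod_iS^i\otimes\cA_{i-k}$. The component of $x$ in $S^i\otimes\cA$ is denoted by $x_i$.

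A \emph{twisting element} is an element $\omega$ of degree $1$ with $d\omega=\omega^2$. Two twisting elements define a differential
\[
d_{\omega,\omega'}x=dx+\omega x+x\omega'.
\]
They are \emph{equivalent} if $d_{\omega,\omega'}\varphi=0$ for some unit $\varphi$ of degree $0$, that is, if $\omega'=\varphi^{-1}\omega\varphi+\varphi^{-1}d\varphi$.

From now on, $\cA=C_*(O(n))$ is the normalized singular chain algebra. Its homology is an exterior algebra on generators of degrees $0,1,\dots,n-1$ (see \cite{MT}). Let $V\subset O(n)$ be the diagonal subgroup, generated by the coordinate reflections $g_a$. Then
\[
\omega_V=\sum_at_a(1+g_a)\in T\hot\cA
\]
is a twisting element. Firstly, we show that it descends to $P$.

\begin{proposition}\label{desc}
The element $\omega_V$ is equivalent to a twisting element $\bar\omega\in P\hot\cA$.
\end{proposition}

\begin{proof}
Filter $(T\hot\cA,d_{\omega_V,\omega_V})$ by the degree in $T$. We claim that the resulting spectral sequence degenerates at $E_1=T\otimes H_*(O(n))$.

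The substitution $t^\mu x\mapsto t^\mu x\prod g_a^{\mu_a}$ turns the differential into $x\mapsto dx+\sum t_a(x+g_axg_a)$. This is the standard complex for the hypercohomology of $V$ with coefficients in $\cA$, where $V$ acts by conjugation. We may replace $\cA$ by the cellular chains of a finite $V$--CW structure on $O(n)$. The cells which are not fixed contribute only $T$--torsion, and the fixed set is $V$. So the hypercohomology has rank $2^n$ over $T$. Since $E_1$ is free of rank $2^n$, a first nonzero differential would lower the rank. This proves the claim. By conjugation, the claim also holds for $d_{\omega,\omega}$ whenever $\omega$ is equivalent to $\omega_V$.

Now suppose that $\omega$ is equivalent to $\omega_V$ and that $\omega_l\in P\otimes\cA$ for $l<i$. Let $\sigma$ be a permutation of the $t_a$. The elements $\omega_V$ and $\sigma\omega_V$ are conjugate by a permutation matrix, so $d_{\omega,\sigma\omega}\varphi=0$ for some unit $\varphi$. Then
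\[
d_{\omega,\omega}\varphi=\varphi\,(\omega+\sigma\omega).
\]
The right-hand side begins in $T$--degree $i$ with $\varphi_0(\omega_i+\sigma\omega_i)$. By the claim, this component is a $d$--boundary. As $\varphi_0$ is a unit, $\omega_i+\sigma\omega_i$ is a $d$--boundary.

The boundary $d\omega_i=\sum_l\omega_l\omega_{i-l}$ lies in $P^i\otimes\cA$, so it equals $d\omega_i'$ for some $\omega'_i\in P^i\otimes\cA$. The class of the cycle $\omega_i+\omega_i'$ in $T^i\otimes H_*(O(n))$ is invariant under every $\sigma$, so it lies in $P^i\otimes H_*(O(n))$. After adding a cycle to $\omega'_i$, we may therefore assume that $\omega_i+\omega_i'=d\psi$ with $\psi\in T^i\otimes\cA_i$. The equivalence given by $1+\psi$ replaces $\omega_i$ by $\omega_i'$ and fixes the lower components. We proceed by induction on $i$. The product of the units $1+\psi$ converges, and the proposition follows.
\end{proof}

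Secondly, we pass to the double cover $\pin(n)$ of $O(n)$. We take the one in which $g_a$ has a lift $\tilde g_a$ with $\tilde g_a^2=1$. Distinct $\tilde g_a$ anticommute, and the identity component is $\spin(n)$.

Let $\eta=[1]+[-1]\in C_0(\pin(n))$. It is central, $\eta^2=0$, and $C_*(\pin(n))$ is free over $\F[\eta]/(\eta^2)$ with quotient $\cA$. Let $\Gamma$ be the divided power algebra with basis $\gamma_i$ $(i\geq0)$, where $\deg\gamma_i=i$ and $\gamma_i\gamma_j=\binom{i+j}i\gamma_{i+j}$. Put
\[
\cT=C_*(\pin(n))\otimes\Gamma,\qquad d\gamma_i=\eta\gamma_{i-1}.
\]
The projection $\pi\colon\cT\to\cA$, which kills $\gamma_i$ for $i>0$, is a surjective quasi-isomorphism of differential algebras. We also have a map of differential algebras
\[
\chi\colon\cT\to\Gamma'=H_0(\pin(n))\otimes\Gamma=\F[g]/(g^2+1)\otimes\Gamma,
\]
where $\Gamma'$ is commutative and has zero differential.

\begin{lemma}\label{lift}
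Every twisting element of $S\hot\cA$ lifts to a twisting element of $S\hot\cT$. If $\omega,\omega'\in S\hot\cT$ are twisting elements and $\pi\omega$, $\pi\omega'$ are equivalent, then $\chi\omega=\chi\omega'$.
\end{lemma}

\begin{proof}
Let $\omega$ be any lift. The lowest component of $d\omega+\omega^2$ is a cycle in $S^i\otimes\ker\pi$ for some $i$. As $\ker\pi$ is acyclic, we can remove it by changing $\omega_i$. Induction on $i$ gives the first assertion.

For the second, $S\hot\ker\pi$ is acyclic for $d_{\omega,\omega'}$, by the filtration by degree in $S$. So an equivalence between $\pi\omega$ and $\pi\omega'$ lifts to a $d_{\omega,\omega'}$--cycle $\varphi$. Applying $\chi$ gives $(\chi\omega+\chi\omega')\chi\varphi=0$. Since $\varphi_0$ has augmentation $1$, the element $\chi\varphi$ is a unit.
\end{proof}

For a linear form $x\in T$, put $\Phi(x)=\sum_{i\geq0}x^{2i}\gamma_{2i}$. Then
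\[
\Phi(x)\Phi(y)=\Phi(x+y),\qquad d\Phi(x)=\eta\gamma_1x^2\Phi(x).
\]

\begin{proposition}\label{tw}
There is a twisting element $\omega\in P\hot\cT$ with $\pi\omega=\bar\omega$ and
\[
\chi\omega=w_1+g\sum_at_a\Phi(t_a+w_1)+\gamma_1\sum_{a<b}t_at_b\Phi(t_a+t_b).
\]
\end{proposition}

\begin{proof}
In $T\hot\cT$, put
\[
f_a=t_a\Phi(t_a+w_1)\tilde g_a,\qquad f=\sum_af_a,\qquad f'=\sum_{a<b}f_af_b.
\]
We have $f_a^2=t_a^2$, and $f_af_b+f_bf_a=\eta f_af_b$ for $a\neq b$. Hence $f^2=w_1^2+\eta f'$. For $a\neq b$, the element $f_af_b$ commutes with $f_l$ when $l\neq a,b$, and its commutators with $f_a$ and $f_b$ are $\eta t_a^2f_b$ and $\eta t_b^2f_a$. Therefore
\[
ff'+f'f=\eta\sum_b(t_b+w_1)^2f_b,\qquad df=\gamma_1(ff'+f'f).
\]
Since $df'$ is divisible by $\gamma_1$ and $\gamma_1^2=0$, we also have $d(\gamma_1f')=\eta f'$. So $\omega'=w_1+f+\gamma_1f'$ satisfies
\[
(\omega')^2=\eta f'+\gamma_1(ff'+f'f)=d\omega'.
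\]
It is a lift of $\omega_V$, and $\chi\omega'$ is the element in the statement. Let $\omega\in P\hot\cT$ be a twisting element which lifts $\bar\omega$. Lemma \ref{lift} with $S=T$ gives $\chi\omega=\chi\omega'$.
\end{proof}

\section{The filtered complex}\label{s5}

In this section we prove Theorem \ref{main}. Let $\cC=C_*(\spin(n))$ and $\Lambda=H_*(\spin(n))$. Recall that $\dim\Lambda=2^{n-s}$ (see \cite{MT}). The Rothenberg--Steenrod spectral sequence is dual to the spectral sequence of the bar construction $B(\F,\cC,\F)$, filtered by bar degree. We compute it from a smaller resolution.

Let $P^\vee$ be the graded dual of $P$, on which $P$ acts by contraction. Write $\omega=\sum w^\mu\omega_\mu$ in the monomial basis, and define a left differential $\cT$--module by
\[
X=\cT\otimes P^\vee,\qquad d(x\otimes\xi)=dx\otimes\xi+\sum_\mu x\omega_\mu\otimes w^\mu\xi.
\]
Define $\bar X=\cA\otimes P^\vee$ from $\bar\omega$ in the same way.

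We have $\F\otimes_\cC\cT=\Gamma'$. Let $u^ie^\varepsilon$ be the basis dual to $\gamma_i(1+g)^\varepsilon$. Then $\gamma_l$ acts by $u^i\mapsto\binom ilu^{i-l}$, and $1+g$ sends $e$ to $1$ and $1$ to $0$. In particular, $\Phi(x)$ sends $u^{2k+\varepsilon}$ to $u^\varepsilon(u+x)^{2k}$. By Proposition \ref{tw}, the element $\chi\omega$ acts as $w_1+gU+U'=\delta_0+(1+g)U$. Hence
\begin{equation}\label{dual}
(\F\otimes_\cC X)^\vee=(M,\delta).
\end{equation}

Filter $\bar X$ by the length of monomials. Filter $X$ increasingly by giving $C_*(\pin(n))\gamma_i\otimes(w^\mu)^\vee$ the filtration $\lfloor i/2^s\rfloor+|\mu|$. This is dual to the filtration of $M$.

The element $\omega_\mu$ has degree less than $2^s|\mu|$, so it involves only $\gamma_j$ with $\lfloor j/2^s\rfloor\leq|\mu|-1$. Also, $\gamma_i\gamma_j\neq0$ only if there is no carry in the binary addition of $i$ and $j$, and then $\lfloor(i+j)/2^s\rfloor=\lfloor i/2^s\rfloor+\lfloor j/2^s\rfloor$. So the terms of $d$ which involve $\omega$ lower the filtration by at least $1$. It follows that $\delta F^pM\subset F^{p+1}M$. It also follows that the associated graded of $X$ is a direct sum of shifts of the subcomplex
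\[
Y=\bigoplus_{i<2^s}C_*(\pin(n))\gamma_i\subset\cT.
\]
We write $E^1$ for the first term of the homology spectral sequence of a filtered complex.

\begin{lemma}\label{kos}
The complex $E^1\bar X$ is a free resolution of $\F$ over $H_*(O(n))$. It is a Koszul complex on exterior generators $y_0,\dots,y_{n-1}$.
\end{lemma}

\begin{proof}
The coefficient of $w_{i+1}$ in $\bar\omega$ is a cycle. Let $y_i\in H_i(O(n))$ be its class. Then $E^1\bar X$ is the Koszul complex on the $y_i$, and we must show that each $y_i$ is indecomposable.

The complex $\cA\otimes T^\vee$ twisted by $\omega_V$ is the tensor product over $\F[V]$ of $\cA$ with the minimal resolution of $\F$. Its homology is $H_*(O(n)/V)$, which has dimension $n!$. It is isomorphic to the complex twisted by $\bar\omega$. Since $T$ is free of rank $n!$ over $P$, the latter is a direct sum of $n!$ shifts of $\bar X$. So $H(\bar X)=\F$, in degree $0$. In particular, $y_0$ generates the augmentation ideal of $H_0(O(n))$.

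Suppose that $y_0,\dots,y_{i-1}$ are indecomposable, where $0<i<n$. Then the subcomplex $\cA\otimes\F[w_1,\dots,w_i]^\vee$ has homology $H_*(O(n))/(y_0,\dots,y_{i-1})$. The quotient complex begins in degree $i+1$ with $\cA_0\otimes w_{i+1}^\vee$. Hence $H_i(\bar X)$ is the part of degree $i$ of $H_*(O(n))/(y_0,\dots,y_i)$. As it vanishes, $y_i$ is indecomposable.
\end{proof}

\begin{lemma}\label{res}
The $\Lambda$--module $H(Y)$ is free, and $E^1X$ is a free resolution of $\F$ over $\Lambda$.
\end{lemma}

\begin{proof}
For $j<s$, the coefficient of $w_{2^j+1}$ in $\omega$ is a cycle of degree $2^j$. Its image under $\chi$ is a unit of $\F[g]/(g^2+1)$ times $\gamma_{2^j}$, because $\delta(u^{2^j})=\theta_j\equiv w_{2^j+1}$ modulo $\m^2$. Taking products, we obtain cycles $x_i\in Y$ of degree $i$, for $0\leq i<2^s$, such that $\chi x_i$ is a unit times $\gamma_i$.

Filtering $Y$ by the index of $\gamma_i$, we see that the $x_i$ form a basis of $H(Y)$ over $H_*(\pin(n))$. So $H(Y)$ is free over $\Lambda$, and its dimension is $2^s\cdot2\cdot2^{n-s}=2^{n+1}$.

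The quotient $\cT/Y$ is a shift of $\cT$, and $\dim H(\cT)=2^n$. By counting dimensions, the long exact sequence of the pair breaks up into
\[
0\to H(\cT/Y)\to H(Y)\to H(\cT)\to0.
\]
Filter $\cT$ by $\lfloor i/2^s\rfloor$. The complex $E^1\cT$ is obtained by splicing copies of this sequence, so $E^1\cT\to H_*(O(n))$ is a quasi-isomorphism.

Finally, filter both sides of $E^1X\to E^1\bar X$ by $|\mu|$. The associated graded map is a direct sum of copies of $E^1\cT\to H_*(O(n))$. So $E^1X\to E^1\bar X$ is a quasi-isomorphism, and Lemma \ref{kos} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Filter $B(\F,\cC,X)$ by the sum of the bar degree and the filtration of $X$. We have filtered maps
\[
B(\F,\cC,\F)\longleftarrow B(\F,\cC,X)\longrightarrow\F\otimes_\cC X.
\]
The $\cC$--module $Y$ has a finite filtration with free quotients, and its homology is free over $\Lambda$. So $H(\F\otimes_\cC Y)=\F\otimes_\Lambda H(Y)$, and the induced maps on $E^1$ are
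\[
B(\F,\Lambda,\F)\longleftarrow B(\F,\Lambda,E^1X)\longrightarrow\F\otimes_\Lambda E^1X.
\]
Both are quasi-isomorphisms by Lemma \ref{res}. Hence the three spectral sequences agree from the second term on. Dualizing and using \eqref{dual}, we obtain the isomorphism.

It remains to compare the actions of $P$. Contraction by $w_i$ is a $\cC$--linear chain map of $X$ which lowers the filtration by $1$. It induces a chain map of the resolution $E^1X$. So it acts on $E_2=\mathrm{Ext}_\Lambda(\F,\F)$ as the Yoneda product with the class of $w_i\cdot1\in M$. By naturality for $X\to\bar X$ and Lemma \ref{kos}, this class is the image of the generator of filtration $1$ and total degree $i$ in the $E_2$--term for $O(n)$. That image is the class $w_i$ of Theorem \ref{km}. Thus the isomorphism is $P$--linear on $E_2$, and hence on all later terms.
\end{proof}

\section{Differentials}\label{s6}

We identify $E_r$ with $E_r(M)$ for $r\geq2$. Firstly, we collect some formulas for the power sums $p_N=\sum t_a^N$. For $j\geq1$ we have $\theta_j=p_{2^j+1}+w_1^{2^j+1}$. Newton's identities give
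\begin{equation}\label{newton}
\sum_{N\geq1}p_N=\Bigl(\sum_{a\text{ odd}}w_a\Bigr)\sum_{r\geq0}(w_1+\dots+w_n)^r.
\end{equation}
Multiply $t_a^n=\sum_iw_it_a^{n-i}$ by $t_a^{2^s-n}$, raise to the power $2^k$, multiply by $t_a$ and sum over $a$. We get
\begin{equation}\label{rec}
p_{2^{s+k}+1}=\sum_{i=1}^nw_i^{2^k}p_{2^k(2^s-i)+1}\qquad(k\geq0).
\end{equation}
The terms with $\alpha(2^s-i)\leq1$ lie in $I_{s+k}$. Hence
\begin{equation}\label{Theta}
\theta_{s+k}\equiv\Theta_k\pmod{I_{s+k}},\qquad
\Theta_k=\sum_{1\leq i\leq n,\ \alpha(2^s-i)\geq2}w_i^{2^k}p_{2^k(2^s-i)+1}.
\end{equation}

The ring $P/I_s$ is a polynomial ring on the $w_i$ with $i\in E$, and the other $w_i$ lie in its ideal $\m^2$. Its $\m$--adic associated graded ring is $R$. In $P/I_s$, for odd $N$, formula \eqref{newton} gives
\begin{equation}\label{low}
\begin{aligned}
p_N&\equiv w_N+Q_N&&\pmod{\m^3},\\
p_{2n-1}&\equiv w_nw_{n-1}+C_{2n-1}&&\pmod{\m^4},\\
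p_N&\equiv C_N&&\pmod{\m^4}\quad\text{if }N>2n.
\end{aligned}
\end{equation}

\begin{lemma}\label{tg}
Let $j=s+k\geq h'$ and $r\geq2$, and let $x\in\theta_j+I_j$ be homogeneous and lie in $\m^{2^k+r}$. Then there is an element $y=u^{2^j}+\cdots$ of $F^{2^k}M$, of degree $2^j$, with $\delta y=x$. Its class in $E_2$ is congruent to $(z')^{2^{j-h'}}$ modulo $\m E_2$. This class survives to $E_r$, and $d_r[y]=[x]$.
\end{lemma}

\begin{proof}
By \eqref{trans}, we get $y$ by adding to $u^{2^j}$ a $P$--linear combination of $e$ and the $u^{2^l}$ with $l<j$. Since $n\leq2^s$, every element of $M$ of degree $2^j$ lies in $F^{2^k}M$. The coefficient of the basis element $u^{2^j}$ is a linear functional on $M$ which vanishes on $F^{2^k+1}M$ and on $\m M$, and $\delta M\subset\m M$. So $[y]\notin\m E_2$. As $E_2/\m E_2=\F[z']$, the lemma follows.
\end{proof}

Since $I_s\subset I_j$, the element $x$ may be chosen and computed in $P/I_s$.

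\begin{proof}[Proof of Theorem \ref{first}]
We apply Lemma \ref{tg} with $j=h'$. In this degree $[y]+z'$ is a polynomial in the $w_i$, so $d_rz'=[x]$. We compute in $P/I_s$.

(1) Here $\kappa=0$ and $E_2=R\otimes\F[z']$. We have $\theta_s=p_{2n-1}$ and $p_n=\theta_{s-1}=0$. By \eqref{low}, $\theta_s\equiv w_{n-1}Q_n+C_{2n-1}$ modulo $\m^4$. The monomial $w_4w_{n-4}w_{n-1}$ occurs in this polynomial, so it is nonzero.

(2) Put $N_i=2^\kappa(2^s-i)+1$. The terms of $\Theta_\kappa$ with $i\notin E$ lie in $\m^{2^{\kappa+1}+1}\subset\m^{2^\kappa+3}$. In the other terms, either $i\in D$ and $N_i>n$, or $2^s-i\geq n$ and $N_i>2n$. By \eqref{low},
\[
\Theta_\kappa\equiv\sum_{i\in D}w_i^{2^\kappa}Q_{N_i}\pmod{\m^{2^\kappa+3}}.
\]
This gives the formula. The monomials of this sum are distinct, since each determines its index $i$. One of them is reduced by Proposition \ref{gen}, so $d_2z'\neq0$.

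(3) Here $\kappa=k+1\geq2$ and $2^k(2^s-n)+1=n$. Thus $N_n=2n-1$, and $N_i>2n$ for $i<n$. Discarding the terms with $i\notin D$ as before, we obtain
\begin{align*}
\Theta_\kappa&\equiv w_n^{2^\kappa+1}w_{n-1}+\sum_{i\in D}w_i^{2^\kappa}C_{N_i}&&\pmod{\m^{2^\kappa+4}},\\
\Theta_k&\equiv w_n^{2^k+1}+\sum_{i\in D}w_i^{2^k}Q_{2^k(2^s-i)+1}&&\pmod{\m^{2^k+3}}.
\end{align*}
Since $\Theta_k\in I_{h'}$, we may take $x=\Theta_\kappa+w_n^{2^k}w_{n-1}\Theta_k$, which lies in $\m^{2^\kappa+3}$. So $d_2z'=0$. It follows that $d_2=0$ and $E_3=E_2$, and that $d_3z'$ is as stated. The reduced monomial of Proposition \ref{exc} occurs exactly once in the first sum in the statement, and it is not divisible by $w_n$. Hence $d_3z'\neq0$.
\end{proof}

Secondly, we reduce the spectral sequence to that of a complex of finite rank. Let $M_j\subset M$ be the subcomplex spanned over $P$ by the $u^ie^\varepsilon$ with $i<2^j$. The operator $\delta$ is a combination of the $\gamma_l$ and $(1+g)\gamma_l$. So, by Lucas' theorem, $M_{j+1}/M_j$ is a shift of $M_j$ as a filtered complex. More generally, for $j\geq s$, the complex $M$ is built by successive extensions from the shifts $u^{2^ja}M_j$, $a\geq0$, of $M_j$.

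\begin{lemma}\label{sub}
We have $H(M_j)=P/I_j$ for $0\leq j\leq h$, and $E_2(M_{h'})=R/(v_s,\dots,v_{h'-1})$.
\end{lemma}

\begin{proof}
Clearly $H(M_0)=P/(w_1)$. The connecting map of the pair $(M_{j+1},M_j)$ is $P$--linear and sends $1$ to $\theta_j$. If $H(M_j)=P/I_j$ and $j<h$, this map is injective by Theorem \ref{quillen}. The first assertion follows by induction.

The same induction applies to the complexes $(E_1(M_j),d_1)$. We have $d_1e=w_1$, and $d_1u^{2^j}=w_{2^j+1}$ for $j<s$. The element $d_1u^{2^{s+k}}$ is the part of $\theta_{s+k}$ of length $2^k+1$. By \eqref{rec}, its image in $R$ is $v_{s+k}$. So the second assertion follows from the regularity in Theorem \ref{km}.
\end{proof}

\begin{proposition}\label{split}
There is an isomorphism of spectral sequences $E_r(M_h)\otimes\F[\zeta]\cong E_r$ for $r\geq2$, where $\zeta$ is a permanent cycle of total degree $2^h$.
\end{proposition}

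\begin{proof}
Since $\theta_h\in I_h$, Lemma \ref{tg} with $x=0$ gives a permanent cycle $\zeta$ congruent to $(z')^{2^{h-h'}}$ modulo $\m E_2$. The inclusion $M_h\subset M$ and the product in $E_r$ define a map of spectral sequences $E_r(M_h)\otimes\F[\zeta]\to E_r$. It suffices to show that it is bijective for $r=2$.

The complex $M_h$ contains all elements of $M$ of degree less than $2^h$. So the image of $E_2(M_h)$ is a $P$--submodule containing $(z')^a$ for $a<2^{h-h'}$. By Nakayama's lemma, our map is onto.

On the other hand, $M_h$ is built from $2^{h-h'}$ shifts of $M_{h'}$. Writing $\mathrm{PS}$ for the Poincar\'e series, we have, coefficient by coefficient,
\[
\frac{\mathrm{PS}(E_2(M_h))}{1-t^{2^h}}\leq\frac{\mathrm{PS}(E_2(M_{h'}))}{1-t^{2^{h'}}}=\mathrm{PS}(E_2).
\]
The equality holds by Lemma \ref{sub} and Theorem \ref{km}. So the map is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{last}]
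We begin with the upper bound. By Proposition \ref{split}, we may work with $K=M_h$. Its cohomology $P/I_h$ has projective dimension $h+1$. Put $N=3n(h+1)2^h$ and $l=2^{h-s}-1$. Then $F^{p+l}K\subset\m^pK\subset F^pK$. By Proposition \ref{arq} and Lemma \ref{arc},
\[
F^{p+N+l}K\cap\delta K\subset\delta F^pK\qquad(p\geq0).
\]
Hence $d_r=0$ for $r>N+l$. Since $h\leq(n+1)/2$ and $n\geq17$, we have $N+l<2n^22^h$.

For the lower bound we may assume that $2^h/n^2\geq2$, because $\rho(n)\geq2$. Put $j=h-1=s+k$, so that $j\geq h'$. Put $c_0=\max\{3,2^s-n\}$, so that $c_0n\geq2^{s+1}$. Every term of $\Theta_k$ has $2^s-i\geq c_0$, and an element of $P$ of degree $N'$ lies in $\m^{\lceil N'/n\rceil}$. So $\Theta_k\in\m^{2^k+r}$, where
\[
r=\left\lceil\frac{2^kc_0+1}n\right\rceil>\frac{2^{k+s+1}}{n^2}=\frac{2^h}{n^2}.
\]
By \eqref{Theta} and Lemma \ref{tg}, there is a class $[y]$ with $y=u^{2^j}+\cdots$ which survives to $E_r$.

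Suppose that $[y]$ is a permanent cycle. Then $M_{j+1}$ contains a cycle of degree $2^j$ in which $u^{2^j}$ has coefficient $1$. Its image in $H(M_{j+1}/M_j)=P/I_j$ is $1$. But the connecting map sends $1$ to $\theta_j$, which is nonzero in $P/I_j$ because $j<h$. This is a contradiction. So $[y]$ supports a nonzero differential of length at least $r$.
\end{proof}

We finish with the first value of $n$ for which the spectral sequence does not collapse.

\begin{proposition}
Let $n=17$, so that $E_2=R\otimes\F[z']$ with $R=\F[w_4,w_6,w_7,w_8,w_{10},\dots,w_{16}]$. Put $Q=w_4w_{13}+w_6w_{11}+w_7w_{10}$ and
\[
f_1=w_{16}Q+w_7w_{13}^2+w_{10}^2w_{13}+w_{11}^3,\qquad f_2=w_{13}^5+w_{16}^3Q,\qquad f_3=w_{16}^7Q.
\]
Then $d_2z'=f_1$, $d_3(z')^2=f_2$ and $d_5(z')^4=f_3$. Moreover,
\begin{gather*}
E_3=R/(f_1)\otimes\F[(z')^2],\qquad E_4=E_5=R/(f_1,f_2)\otimes\F[(z')^4],\\
E_6=E_\infty=R/(f_1,f_2,f_3)\otimes\F[(z')^8].
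\end{gather*}
\end{proposition}

\begin{proof}
The value of $d_2z'$ is given by Theorem \ref{first}. In $P/I_5$ we have $w_1=w_2=w_3=w_5=w_9=0$, and $w_{17}\equiv Q$ modulo $\m^3$. A monomial with $x$ factors $w_{17}$ and $y$ factors from $R$ lies in $\m^{2x+y}$ and has degree at most $17x+16y$. By \eqref{newton}, the monomials of $p_{65}$ with $2x+y\leq5$ are $w_{13}^5$ and $w_{17}w_{16}^3$. The only monomial of $p_{129}$ with $2x+y\leq9$ is $w_{17}w_{16}^7$. Since $(z')^{2^k}$ is the only nonzero class in its bidegree, Lemma \ref{tg} gives the values of $d_3$ and $d_5$. It also shows that $(z')^8$ is a permanent cycle, because $h=8$.

The common zeros of $f_1,f_2,f_3$ are given by $w_{11}=w_{13}=w_7w_{10}w_{16}=0$. This set has codimension $3$, so the sequence $f_1,f_2,f_3$ is regular. The Leibniz rule now gives the stated terms.
\end{proof}

\end{document}
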